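\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Short proofs of the Erd\H os-Szekeres-type theorems\\
for monotone paths and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_k(q,n)$ be the least $N$ for which every $q$-coloring of the $k$-subsets of
$\{1,\ldots,N\}$ has a monochromatic monotone path on $n$ vertices. Fox, Pach, Sudakov, and Suk
proved that $2^{(n/q)^{q-1}}\le N_3(q,n)\le 2^{n^{q-1}\log n}$, and they found corresponding
tower-type bounds for every $k$. They deduced that among any $2^{n^2\log n}$ noncrossing convex
bodies in general position in the plane, some $n$ are in convex position. We give short,
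self-contained proofs of these results. The bounds on $N_k(q,n)$ come from two opposite
inequalities, each of which lowers $k$ by one and changes the number of colors. No stepping-up
case analysis and no lattices of down-sets are needed. For convex bodies, we define a $2$-coloring
of the triples by comparing endpoints of intervals. It shows directly, without pseudoline
arrangements, that $N_3(2,n)$ bodies suffice.
\end{abstract}

\section{Introduction}

Two theorems from the 1935 paper of Erd\H os and Szekeres \cite{ES}, on monotone subsequences and
on points in convex position, can be read as statements about paths in ordered hypergraphs. Fox,
Pach, Sudakov, and Suk \cite{FPSS} extended them to any number of colors and any uniformity, and
applied the outcome to families of convex sets. The aim of this note is to simplify the proofs of
their main results, Theorems \ref{three}--\ref{convex} below. Logarithms are binary.

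\subsection{Monotone paths}

A \emph{monotone path of length $n$} in the complete $k$-uniform hypergraph on
$[N]=\{1,\ldots,N\}$ has $n$ vertices $v_1<\cdots<v_n$, and its edges are the $n-k+1$ sets
$\{v_i,\ldots,v_{i+k-1}\}$. Write $N_k(q,n)$ for the least $N$ such that every $q$-coloring of the
$k$-subsets of $[N]$ has a monochromatic path of this kind. We allow $k=1$, where the pigeonhole
principle gives $N_1(q,n)=q(n-1)+1$. Put $t_1(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$, so that
$t_{i+1}(x)=t_i(2^x)$.

\begin{theorem}[\cite{FPSS}]\label{three}
If $q\ge2$ and $n\ge4$, then
$$2^{(n/q)^{q-1}}\le N_3(q,n)\le 2^{n^{q-1}\log n}.$$
\end{theorem}

\begin{theorem}[\cite{FPSS}]\label{tower}
If $k\ge3$, $q\ge2$, and $n\ge4k$, then
$$t_{k-1}\left(\tfrac18(n/q)^{q-1}\right)\le N_k(q,n)\le t_{k-1}\left(n^{q-1}\log n\right).$$
\end{theorem}

In \cite{FPSS}, the first theorem is stated for $n\ge q+2$, and the second with unspecified
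constants depending on $k$ and $q$. The lower bounds are obtained there from an extremal problem on
walks in digraphs and two stepping-up constructions. Moshkovitz and Shapira \cite{MS} later
expressed $N_k(q,n)$ exactly in terms of higher-order integer partitions, and removed the
logarithm. The shortest earlier route that we know is the version of their argument due to Milans,
Stolee, and West \cite{MSW} (see also \cite{CS}). One builds a sequence of posets, each consisting
of the down-sets of the previous one, proves that the last has $N_k(q,n)-1$ elements, and then
estimates its size.

We bypass the exact formula and work only with the numbers $N_k(q,n)$ themselves. The proof rests
on the inequalities
\begin{equation}\label{both}
N_{k-1}(w,k)\le N_k(q,n)\le N_{k-1}(n^{q-1},n),
\end{equation}
valid whenever $\{0,\ldots,n-k\}^q$ contains $w$ vectors with the same coordinate sum. Each has a
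one-paragraph proof, and each can be iterated.

Here the gain is one of economy, as the ingredients are known. The right-hand inequality is the
recursion of \cite{FPSS}, based on Seidenberg's labeling \cite{Se}, and we reprove it. The
left-hand inequality reverses that labeling. Coloring by a coordinate that increases, and using
vectors of equal sum, both occur in \cite{MS}; the former is also the counterpart of choosing an
element in the difference of two down-sets in \cite{MSW}. The number $N_{k-1}(w,k)$ concerns proper
colorings of shift graphs, which were used for Ramsey lower bounds by Duffus, Lefmann, and R\"odl
\cite{DLR}. A two-color bound of the same shape as ours was derived from them by Pudl\'ak, R\"odl,
and Sales \cite{PRS}. Our iteration step amounts to the color reduction of Cole and Vishkin
\cite{CV}.

\subsection{Noncrossing convex bodies}

By a \emph{convex body} we mean a compact convex subset of the plane with an interior point. Two
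bodies are \emph{noncrossing} if their boundaries have at most two points in common. A family is
in \emph{convex position} if no member lies in the convex hull of the rest. As in \cite{FPSS}, it
is in \emph{general position} if (i) all its triples are in convex position, (ii) no common tangent
of two members passes through a point belonging to both, and (iii) no line is tangent to three
members. Let $M(n)$ be the least $N$ such that any $N$ pairwise noncrossing bodies in general
position include $n$ in convex position. Pach and T\'oth \cite{PT} showed that $M(n)$ is finite,
extending a theorem of Bisztriczky and Fejes T\'oth \cite{BF} on disjoint bodies. Fox et al.\
proved that $M(n)\le N_3(3,n)\le2^{n^2\log n}$. We obtain this with one color to spare.

\begin{theorem}\label{convex}
For every $n\ge3$, we have $M(n)\le N_3(2,n)$. In particular,
$M(n)\le N_3(3,n)\le 2^{n^2\log n}$.
\end{theorem}

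Together with the cup-cap formula $N_3(2,n)=\binom{2n-4}{n-2}+1$ (see \cite{ES,FPSS}), this gives
$M(n)<4^n$.

The proof in \cite{FPSS} is the longest part of that paper. It examines eight regions of the plane
to show that a $3$-coloring of the triples is transitive, and then invokes a theorem of Hubard et
al.\ \cite{HMMS}. Dobbins, Holmsen, and Hubard \cite{DHH} proved the slightly better bound
$\binom{2n-5}{n-2}+1$ for $n\ge7$. They pass to the graphs of the support functions and modify
these curves by local moves until they represent a pseudoline arrangement. We take the use of
support functions from them, but leave the curves unchanged. Each pair of bodies determines an
interval of directions, and the color of a triple is decided by comparing two endpoints. To our
knowledge, this coloring is new.

\medskip
\noindent\textbf{Organization:} Sections \ref{upper} and \ref{lower} contain the upper and the
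lower bounds of Theorems \ref{three} and \ref{tower}. Theorem \ref{convex} is proved in Section
\ref{geometry}, and Section \ref{remarks} collects a few remarks.

\section{The upper bound on $N_k(q,n)$}\label{upper}

For a $k$-set $X$ of integers, let $X^-$ consist of its first $k-1$ elements and $X^+$ of its last
$k-1$ elements.

\begin{lemma}\label{up}
For $n\ge k\ge2$ and $q\ge2$, we have $N_k(q,n)\le N_{k-1}(n^{q-1},n)$.
\end{lemma}

\begin{proof}
Suppose that the $k$-subsets of $[N]$ are $q$-colored with no monochromatic monotone path of length
$n$. For a $(k-1)$-set $Y$, let $\phi_i(Y)\in\{0,\ldots,n-k\}$ be the largest number of edges in a
monotone path of color $i$ ending with $Y$. If $X$ has color $i$, then $\phi_i(X^-)<\phi_i(X^+)$.
Now give $Y$ the color $(\phi_1(Y),\ldots,\phi_{q-1}(Y))$, one of at most $n^{q-1}$. If
$v_1<\cdots<v_n$ formed a monochromatic path in this new coloring, then every set of $k$
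consecutive $v_j$ would have color $q$, contrary to our assumption. Hence $N<N_{k-1}(n^{q-1},n)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{three} and \ref{tower}]
We show that $N_k(q,n)\le t_k(q\log n)$ for all $n\ge k\ge2$ and $q\ge2$. For $k=2$, the lemma
gives $N_2(q,n)\le n^{q-1}(n-1)+1\le n^q$. For $k\ge3$, by the lemma and induction on $k$,
$$N_k(q,n)\le N_{k-1}(n^{q-1},n)\le t_{k-1}(n^{q-1}\log n)\le t_{k-1}(n^q)=t_k(q\log n).$$
The third expression in this chain is the required bound, valid for all $n\ge k\ge3$.
\end{proof}

\section{The lower bound on $N_k(q,n)$}\label{lower}

\begin{lemma}\label{down}
Let $n\ge k\ge2$. If $\{0,\ldots,n-k\}^q$ contains $w$ vectors with the same coordinate sum, then
$N_k(q,n)\ge N_{k-1}(w,k)$.
\end{lemma}

\begin{proof}
Let $N<N_{k-1}(w,k)$. Using the $w$ vectors as colors, take a coloring $\phi$ of the
$(k-1)$-subsets of $[N]$ with no monochromatic monotone path of length $k$. This means that
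$\phi(X^-)\ne\phi(X^+)$ for every $k$-set $X$. The two vectors have the same sum, so
$\phi_i(X^-)<\phi_i(X^+)$ for some coordinate $i$. Color $X$ by such an $i$. Along a monotone path
of color $i$, the value of $\phi_i$ rises with every edge, so the path has at most $n-k$ edges.
Hence $N<N_k(q,n)$.
\end{proof}

Consider all vectors of $q$ nonnegative integers with sum $n-k$. If $n\ge2k-2$, their number is
\begin{equation}\label{count}
W=\binom{n-k+q-1}{q-1}\ge\frac{(n/2)^{q-1}}{(q-1)!}\ge(n/q)^{q-1},
\end{equation}
since $(q-1)!\le(q/2)^{q-1}$ by the inequality of arithmetic and geometric means.

\begin{proof}[Proof of the lower bound in Theorem \ref{three}]
List the vectors of $\{0,1\}^W$ in nondecreasing order of their sums. Color each pair by a
coordinate that is $0$ in the earlier vector and $1$ in the later one. No monotone path of length
$3$ is monochromatic, so $N_3(q,n)\ge N_2(W,3)>2^W$. Now apply (\ref{count}).
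\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{tower}]
Let $x\ge2$ be an integer and $r\ge2$. In $\{0,1\}^{4x}$, the vectors
$(y_1,1-y_1,\ldots,y_{2x},1-y_{2x})$ all have the same sum, and there are $4^x\ge4\cdot2^x$ of
them. Thus Lemma \ref{down} gives $N_r(4x,r+1)\ge N_{r-1}(4\cdot2^x,r)$. Now $W\ge n-k+1\ge8$, so
$x=\lfloor W/4\rfloor$ satisfies $x\ge2$ and $x\ge W/8$. Therefore
$$N_k(q,n)\ge N_{k-1}(4x,k)\ge N_{k-2}(4\cdot2^x,k-1)\ge\cdots\ge N_1(4t_{k-1}(x),2)>t_{k-1}(x),$$
and (\ref{count}) completes the proof.
\end{proof}

\section{Convex bodies---Proof of Theorem \ref{convex}}\label{geometry}

\subsection{Support functions and intervals}

The \emph{support function} of a body $C$ is
$h_C(\theta)=\max_{(x,y)\in C}(x\cos\theta+y\sin\theta)$. By the separation theorem, $C$ is not
contained in the convex hull of finitely many other bodies if and only if, at some $\theta$, its
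support function is strictly larger than all of theirs. The zeros of $h_C-h_D$ in $[0,2\pi)$
correspond to the \emph{outer tangents} of $C$ and $D$, the lines that support both bodies from the
same side. The following fact is well known (cf.\ \cite{DHH}); we include a proof for completeness.

\begin{lemma}\label{tangents}
If $C$ and $D$ are noncrossing and none of their outer tangents meets $C\cap D$, then they have at
most two outer tangents.
\end{lemma}

\begin{proof}
Suppose first that the bodies have a common interior point $o$. An outer tangent touches them at
points $c\in C\setminus D$ and $d\in D\setminus C$. The ray from $o$ through $c$ leaves $D$ first,
and the ray through $d$ leaves $C$ first. By continuity, some ray through the open segment $cd$
leaves both bodies at the same point. The open segments arising from different tangents are
disjoint subsets of the boundary of $\mathrm{conv}(C\cup D)$, which each ray from $o$ meets only
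once. So different tangents yield different common boundary points, of which there are at most two.

Otherwise, we may assume that $C\subset\{x\le0\}$ and $D\subset\{x\ge0\}$. Then no outer tangent is
vertical. Suppose that two of them support the bodies from above, and let $p$ be their
intersection. The region below both lines is bounded by a leftward and a rightward ray from $p$.
Since $C$ touches the rightward ray and $D$ touches the leftward ray, $p$ lies on the line $x=0$
and both contacts occur at $p$. This contradicts the hypothesis. So there is at most one outer
tangent from above, and likewise at most one from below.
\end{proof}

Let $C_1,\ldots,C_N$ be pairwise noncrossing bodies in general position, where $N=N_3(2,n)\ge3$,
and write $h_i=h_{C_i}$. After a rotation and a renumbering, we have $h_1(0)>\cdots>h_N(0)$. For
$i<j$, the continuous function $h_j-h_i$ is negative at $0$ and $2\pi$, and has at most two zeros
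in between. It is positive somewhere, because $C_j\not\subseteq C_i$. Hence there is an interval
$$I_{ij}=(a_{ij},b_{ij})$$
such that $h_j>h_i$ on $I_{ij}$, while $h_j<h_i$ on $[0,a_{ij})$ and on $(b_{ij},2\pi]$.

\begin{observation}\label{obs}
For all $i<j<k$, the following hold.
\begin{enumerate}
\item[\rm(a)] $I_{ij}\cap I_{jk}\subseteq I_{ik}\subseteq I_{ij}\cup I_{jk}$.
\item[\rm(b)] If $b_{ij}\le b_{jk}$, then $a_{ij}<a_{jk}$.
\item[\rm(c)] $I_{ik}\cap I_{jk}\ne\emptyset$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) follows from $h_k-h_i=(h_k-h_j)+(h_j-h_i)$. As the triple is in convex position, each of
$h_j$ and $h_k$ is somewhere strictly the largest of the three functions. For $h_j$ this gives
$I_{ij}\not\subseteq I_{jk}$, which is (b). For $h_k$ it gives (c).
\end{proof}

Finitely many pairwise intersecting open intervals have an open interval in common. By (c), we can
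therefore choose distinct numbers $s_1,\ldots,s_N\in(0,2\pi)$ such that $s_j\in I_{ij}$ whenever
$i<j$.

\subsection{The coloring and its application}

Color a triple $i<j<k$ \emph{red} if
$$s_i<s_j\ \text{ and }\ b_{ij}\le b_{jk},\qquad\text{or}\qquad
s_i>s_j\ \text{ and }\ a_{ij}<a_{jk},$$
and \emph{blue} otherwise. By (b), every red triple satisfies $a_{ij}<a_{jk}$. Reflection in the
$x$-axis preserves the numbering and replaces $a_{ij},b_{ij},s_j$ by
$2\pi-b_{ij},\,2\pi-a_{ij},\,2\pi-s_j$, so it interchanges the two colors.

\begin{lemma}\label{step}
Let $i<j<k<l$. If $a_{ij}<a_{jk}$ and the triple $(j,k,l)$ is red, then $a_{ik}<a_{kl}$.
\end{lemma}

\begin{proof}
If $I_{ij}$ and $I_{jk}$ meet, their intersection begins at $a_{jk}$, and (a) gives
$a_{ik}\le a_{jk}<a_{kl}$. Otherwise, $I_{ij}$ lies to the left of $I_{jk}$. Then $s_j<s_k$, so the
redness of $(j,k,l)$ means that $b_{jk}\le b_{kl}$. Also, $b_{ik}\le b_{jk}$ by (a). Thus
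$b_{ik}\le b_{kl}$, and we apply (b) to the triple $(i,k,l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Since $N=N_3(2,n)$, there is a monochromatic monotone path of length $n$, and by symmetry we may
assume that it is red. Discard the other bodies and rename the vertices of the path $1,\ldots,n$.
We have
\begin{equation}\label{early}
a_{ij}<a_{j,j+1}\qquad\text{for all } i<j<n.
\end{equation}
For $i=j-1$, this holds because $(j-1,j,j+1)$ is red. For $i<j-1$, it follows by induction on $j$
from Lemma \ref{step}, applied to $(i,j-1,j,j+1)$.

It remains to find, for each $j$, a direction in which $h_j$ exceeds the other $n-1$ functions.
For $j=1$ take $0$, and for $j=n$ take $s_n$. For $1<j<n$, by (\ref{early}) we can pick $\theta$
with
$$\max_{i<j}a_{ij}<\theta<\min(s_j,a_{j,j+1}).$$
For every $i<j$ we have $a_{ij}<\theta<s_j<b_{ij}$, so $h_j(\theta)>h_i(\theta)$. Moreover,
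$\theta<a_{j,j+1}<\cdots<a_{n-1,n}$, so $h_j(\theta)>h_{j+1}(\theta)>\cdots>h_n(\theta)$. Hence the
$n$ bodies are in convex position, and $M(n)\le N_3(2,n)$. Finally,
$N_3(2,n)\le N_3(3,n)\le2^{n^2\log n}$ by Section \ref{upper}.
\end{proof}

\section{Concluding remarks}\label{remarks}

\noindent 1. The proofs above recover the theorems of \cite{FPSS} on $N_k(q,n)$ and $M(n)$, but not
the sharpest later results. In particular, (\ref{both}) does not give the exact formula of
\cite{MS}, nor the upper bound $t_{k-1}(2n^{q-1})$ that follows from it. We have not considered the
online and size Ramsey numbers that are also studied in \cite{FPSS}.

\medskip
\noindent 2. Condition (iii) in the definition of general position was never used. The proof of
Theorem \ref{convex} needs only that any two bodies have at most two outer tangents and that any
three are in convex position.

\medskip
\noindent 3. Holmsen, Mojarrad, Pach, and Tardos \cite{HMPT} used the reduction of \cite{DHH} to
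show that $M(n)\le2^{n+O(\sqrt{n\log n})}$. It would be interesting to obtain such a bound directly
from the intervals $I_{ij}$.

\end{document}
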